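\documentclass[pra,aps,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Equilibration of the Bose-Hubbard model after a quench, down to zero temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study interaction quenches of the Bose-Hubbard model on $M$ sites. Zhang, Shen, and Liu bounded the temporal fluctuations for initial states at finite temperature, assuming non-degenerate energy gaps, and left zero temperature open. We prove that a state with excitation energy at most $\cE$ before the quench has weight at most $C\sqrt{(1+\cE)/M}$ in any unit energy window after it. This holds for every repulsive initial interaction and every nonzero quench, in any dimension and any bounded potential. Neither a spectral gap nor decay of correlations is assumed, so the superfluid is covered, and the power of $M$ is optimal. With non-degenerate gaps, the temporal variance of a bounded observable is therefore $O(M^{-1/2})$ uniformly down to zero temperature. We also prove the non-degeneracy, for all sizes and particle numbers and almost all couplings, once the ring carries an arbitrarily weak potential on two adjacent sites. For such rings equilibration is unconditional. For the perfectly clean ring the non-degeneracy remains an assumption.
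\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Whether an isolated quantum system settles down after a quench is a basic question of statistical physics. The general theory \cite{reimann,linden,short} answers it in the affirmative under two conditions. The initial state must be spread over many eigenstates of the final Hamiltonian, and the energy gaps of that Hamiltonian must not be highly degenerate. Both conditions are hard to verify for a given interacting model.

The Bose-Hubbard model is a natural test case, since its quenches have been studied both in optical lattices \cite{greiner} and numerically \cite{kollath}. Zhang, Shen, and Liu \cite{zsl} started from a canonical state $\rho$. Assuming non-degenerate levels and gaps, they bounded the temporal variance of an observable $A$ by $\|A\|^2\tr\rho^2$, and argued that this is exponentially small in the number of sites $M$. At zero temperature $\tr\rho^2=1$, and they left that case open.

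Later work has treated several classes of pure states. Farrelly, Brand\~ao, and Cramer \cite{fbc} considered bounded finite-range Hamiltonians in $d$ dimensions and states with exponentially decaying correlations. They bounded the inverse effective dimension by $C(\ln M)^{2d}/(s^3\sqrt M)$, where $s^2$ is the energy variance per site. Their tool is a Berry-Esseen theorem that relies on decay of correlations \cite{cramer}. Without such decay, Gaussian energy statistics are known for fermionic Gaussian states \cite{cruz}. Exponential bounds are known for product states, either drawn at random \cite{huang} or under an entanglement hypothesis on the eigenstates \cite{wilming}. None of these results applies to an interacting superfluid, which is gapless, has long-ranged correlations, and involves unbounded operators.

In this paper we settle the zero-temperature problem without any information about correlations. The main result, Eq.~(\ref{main}), is an uncertainty relation between the eigensystems of the initial and the final Hamiltonians. It has no logarithmic loss and needs no hypothesis on the energy variance. Its proof adapts the positive-commutator method of Mourre \cite{mourre} to the thermodynamic limit. We then prove the gap condition itself for a ring with a weak generic defect on two sites, and for its analog in higher dimensions.

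Section~\ref{sec2} fixes the setting. In Sec.~\ref{sec3} we bound the populations after a single quench, then the temporal fluctuations, and finally prove the gap condition. Section~\ref{sec4} treats a second quench, and Sec.~\ref{sec5} summarizes what is proven and what is not.

\section{Basic formalism}\label{sec2}

Consider $N$ bosons on the periodic lattice $\Lambda=\mathbb Z_L^d$, with $L\ge3$ and $M=L^d$. The filling obeys $0<\nu_-\le N/M\le\nu_+$. With the hopping strength, $\hbar$, and $k_B$ set to one, the Hamiltonian is $H(U)=K+UV$, where
\begin{equation}
K=-\sum_{\langle xy\rangle}(a_x^\dagger a_y+a_y^\dagger a_x)+\sum_x\epsilon_xn_x,\qquad
V=\frac12\sum_xn_x(n_x-1).
\end{equation}
The potential is arbitrary apart from $|\epsilon_x|\le1$, and the occupations are not truncated. The model of Ref.~\cite{zsl} is the case $d=1$, $\epsilon=0$.

At $t=0$ the interaction is switched from $U_i>0$ to any real $U_f\ne U_i$. We write $H_i=H(U_i)$, $H_f=H(U_f)$, and $\delta=U_f-U_i$. Let $E_0$ be the ground-state energy of $H_i$ and put
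\begin{equation}
h=H_i-E_0\ge0 .
\end{equation}
The ground state $\psi_0$ is unique by the Perron-Frobenius theorem. Let $Q_\cE$ be the spectral projector of $h$ for $[0,\cE]$, and $P_I$ that of $H_f$ for an interval $I$. An overbar denotes the infinite-time average. The letters $c$ and $C$ denote positive constants that depend only on $d$, $\nu_\pm$, $U_i$, and $U_f$, and may change from line to line.

We need a few elementary estimates. A Hermitian matrix $X$ obeys
\begin{equation}\label{schur}
\pm X\le\operatorname{diag}\Big(\sum_{\bm n'}|X_{\bm n\bm n'}|\Big),
\end{equation}
which we apply in the occupation basis. A hop between $x$ and $y$ has amplitude at most $n_x+n_y$, so $\|K\|\le CM$. An evenly filled Fock state gives $E_0\le CM$. Since $U_i>0$, it follows that $M+V\le C(M+h)$. A hop changes $V$ by at most $n_x+n_y$, so Eq.~(\ref{schur}) also gives
\begin{equation}\label{form}
\pm i[h,H_f]=\pm i\delta[K,V]\le C(M+V)\le C(M+h).
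\end{equation}

The central role is played by the process that turns two neighboring single atoms into a pair. Summing over ordered pairs of adjacent sites, define
\begin{equation}
S=\sum_{(x,y)}\big(|2,0\rangle\langle1,1|\big)_{xy},\qquad
Y=S+S^\dagger,\qquad B=-i\operatorname{sgn}(\delta)(S-S^\dagger).
\end{equation}
Because $[V,S]=S$, we have
\begin{equation}\label{G}
G\equiv i[H_f,B]=i[h,B]+|\delta|Y .
\end{equation}
Moreover,
\begin{equation}\label{norms}
\|B\|,\ \|Y\|,\ \|[h,B]\|,\ \|[B,[B,h]]\|,\ \|G\|,\ \|[B,G]\|\le CM .
\end{equation}
Indeed, the commutators of $B$ with $V$ and with the potential are sums of bounded bond terms. Each operator in Eq.~(\ref{norms}) is thus a sum of $O(M)$ local products containing at most one hopping factor. Its absolute row sums are $O(M+N)$, and Eq.~(\ref{schur}) applies.

\section{A single quench}\label{sec3}

\subsection{Time-averaged density matrix}

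The populations in the time-averaged state $\bar\rho$ are fixed by the overlaps between the eigenstates of $H_i$ and $H_f$. Our main result bounds these overlaps. \textit{For every interval $I$ of length $w\ge0$ and every $\cE\ge0$,}
\begin{equation}\label{main}
\|P_IQ_\cE\|^2\le C(1+w)\sqrt{\frac{1+\cE}{M}} .
\end{equation}

The idea is that the low-energy states of $H_i$ are confined to $|B|\lesssim\sqrt{M(1+\cE)}$, while under $H_f$ the quantity $B$ grows there at a rate of order $M$. A stationary state of $H_f$ can then have little weight in this region. The proof takes four steps. We may assume that $L$ is large, since for bounded $L$ it suffices to enlarge $C$.

\textit{Step 1: $Y$ is extensive at low energy.} We show that
\begin{equation}\label{Ybound}
h+Y\ge c_0M
\end{equation}
for a constant $c_0>0$. Let $H'=H_i+Y$. It differs from $H_i$ only in that the amplitude $-\sqrt2$ for $|1,1\rangle\leftrightarrow|2,0\rangle$ becomes $1-\sqrt2$, which is still negative. Hence $H'$ has a normalized ground state $\varphi$ with positive entries, of energy $E'$. In this step $\langle\cdots\rangle$ refers to $\varphi$.

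Using $\varphi$ as a trial state for $H_i$ gives $E'\ge E_0+\langle Y\rangle$. It is therefore enough to prove $\langle Y\rangle\ge c_0M$. From $E'\le CM$ and $\|K+Y\|\le CM$ we know that $\sum_x\langle n_x^2\rangle\le CM$.

Fix a cube $\Gamma$ of side $\ell\ge3$ with $\nu_-\ell^d\ge2$. Let $N_\Gamma$ be its atom number, and let $\mathbb E$ denote the average over its $M$ translates. Then $\mathbb E\langle N_\Gamma\rangle\ge2$ and $\mathbb E\langle N_\Gamma^2\rangle\le C$. If $\Pi_\Gamma$ projects on $2\le N_\Gamma\le\bar n$, then
\[
N_\Gamma\le1+\bar n\Pi_\Gamma+N_\Gamma^2/\bar n .
\]
For a large enough constant $\bar n$ this gives
\begin{equation}\label{p}
p\equiv\mathbb E\langle\Pi_\Gamma\rangle\ge\frac1{2\bar n}.
\end{equation}

Split $H'-E'=H_\Gamma+W_\Gamma+H_\partial$. Here $H_\Gamma$ contains the terms inside $\Gamma$, $W_\Gamma$ contains those outside together with $-E'$, and $H_\partial$ contains the hops across the boundary. The operators $H_\Gamma$, $W_\Gamma$, and $\Pi_\Gamma$ commute. All off-diagonal entries are nonpositive, so by the Trotter formula dropping $H_\partial$ can only decrease the entries of $e^{-(H'-E')}$. Thus, entry by entry,
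\begin{equation}\label{entry}
\varphi=e^{-(H'-E')}\varphi\ge e^{-H_\Gamma}e^{-W_\Gamma}\Pi_\Gamma\varphi\ge0 .
\end{equation}

Let $Y_\Gamma$ be the term of $Y$ on one fixed ordered bond in $\Gamma$, translated along with $\Gamma$. Consider the configurations of $\Gamma$ with $j$ atoms, where $2\le j\le\bar n$. On these, $e^{-H_\Gamma}$ has strictly positive entries. The matrix $Y_\Gamma$ has nonnegative entries and is nonzero, since the other $j-2$ atoms can sit on a third site. Hence all entries of $e^{-H_\Gamma}Y_\Gamma e^{-H_\Gamma}$ are at least some constant $\eta>0$, uniformly in $|\epsilon_x|\le1$ by compactness.

We insert Eq.~(\ref{entry}), keep only the diagonal entries of this matrix, and apply Jensen's inequality:
\begin{equation}\label{jensen}
\frac{\langle Y\rangle}{M}\ge\mathbb E\langle Y_\Gamma\rangle
\ge\eta\,\mathbb E\langle\Pi_\Gamma e^{-2W_\Gamma}\rangle
\ge\eta\,p\,\exp\Big(-\frac2p\,\mathbb E\langle\Pi_\Gamma W_\Gamma\rangle\Big).
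\end{equation}
The eigenvalue equation reads $W_\Gamma\varphi=-(H_\Gamma+H_\partial)\varphi$. We have $\|\Pi_\Gamma H_\Gamma\|\le C$, and the bound on $\sum_x\langle n_x^2\rangle$ gives $\mathbb E\|H_\partial\varphi\|\le C$. So $\mathbb E\langle\Pi_\Gamma W_\Gamma\rangle\le C$, and Eqs.~(\ref{p}) and (\ref{jensen}) prove Eq.~(\ref{Ybound}).

\textit{Step 2: $G$ is positive at low energy.} For $\lambda>0$, Taylor's formula and Eq.~(\ref{norms}) give
\[
0\le e^{-i\lambda B}he^{i\lambda B}\le h+\lambda\,i[h,B]+C\lambda^2M .
\]
Together with Eqs.~(\ref{G}) and (\ref{Ybound}), this yields
\[
G\ge(|\delta|c_0-C\lambda)M-(|\delta|+\lambda^{-1})h .
\]
Taking $\lambda$ to be a small constant, we find constants $c_1,\gamma>0$ such that
\begin{equation}\label{mourre}
Q_{\gamma M}\,G\,Q_{\gamma M}\ge c_1M\,Q_{\gamma M}.
\end{equation}

\textit{Step 3: $B$ is small at low energy.} Put $\mu=1+\cE$. We show that
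\begin{equation}\label{Bsmall}
\zeta^2\equiv\|BQ_\cE\|^2\le CM\mu .
\end{equation}
We use the diamagnetic inequality and a sum-rule estimate in the spirit of Ref.~\cite{ps}. Adding $\pm\lambda B$ to $H_i$ changes the amplitude $-\sqrt2$ into one of modulus $\sqrt{2+\lambda^2}\le\sqrt2+\lambda^2$. Replacing the entries of a trial vector by their absolute values shows that the lowest eigenvalue of $H_i\pm\lambda B$ is at least that of $H_i-\lambda^2Y$. Hence $\pm\lambda B\le h+C\lambda^2M$. The choice $\lambda=\sqrt{\mu/M}$ gives
\begin{equation}\label{Bform}
\big\|(h+\mu)^{-1/2}B(h+\mu)^{-1/2}\big\|\le C\sqrt{M/\mu}.
\end{equation}

Choose a unit vector $\psi=Q_\cE\psi$ with $\|B\psi\|=\zeta$. The vector $h\psi$ is also in the range of $Q_\cE$, so $\|Bh\psi\|\le\cE\zeta$. The identity $2BhB=[B,[h,B]]+B^2h+hB^2$ and Eq.~(\ref{norms}) then give
\[
\langle B\psi|h|B\psi\rangle\le CM+\cE\zeta^2 .
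\]
Applying Eq.~(\ref{Bform}) between $B\psi$ and $\psi$, we obtain
\[
\zeta^2=\langle B\psi|B|\psi\rangle\le C\sqrt{M/\mu}\;\sqrt{CM+2\mu\zeta^2}\;\sqrt{2\mu}.
\]
Thus $\zeta^4\le CM(M+\mu\zeta^2)$, which implies Eq.~(\ref{Bsmall}).

\textit{Step 4: a virial argument.} We may assume $\cE\le\gamma M/2$, since otherwise Eq.~(\ref{main}) is trivial. Let $r=M(M+h)^{-1}$. For any operator $Z$,
\[
[r,Z]=-M(M+h)^{-1}[h,Z](M+h)^{-1},
\]
so Eqs.~(\ref{form}) and (\ref{norms}) give $\|[r,H_f]\|,\|[r,B]\|\le C$. Take a fixed smooth, compactly supported function $0\le\theta\le1$ such that $\chi=\theta(r)$ equals one for $h\le\gamma M/2$ and zero for $h\ge\gamma M$. Fourier transformation and the bound $\|[e^{isr},Z]\|\le|s|\,\|[r,Z]\|$ give
\begin{equation}\label{chi}
\|[\chi,H_f]\|,\ \|[\chi,B]\|\le C .
\end{equation}

Now define
\[
\sigma=\sqrt{M\mu},\qquad b=B/\sigma,\qquad R=(b+i)^{-1},\qquad X=\chi\arctan(b)\,\chi .
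\]
Since $\|R\|\le1$, we have $\|[R,G]\|\le CM/\sigma$ and $\|[R,\chi]\|\le C/\sigma$. From $\arctan x=\int ds\,e^{-|s|}(e^{isx}-1)/(2is)$ and Duhamel's formula,
\[
i[H_f,\arctan b]=\frac1{2\sigma}\int_{-\infty}^\infty ds\,e^{-|s|}\int_0^1du\;e^{iusb}\,G\,e^{i(1-u)sb}.
\]
Moving $G$ to the right of the last exponential costs at most $C|s|M/\sigma$ in norm. The remaining integral is $\frac12\int ds\,e^{-|s|}e^{isb}=R^\dagger R$. Commuting $G$ with one factor $R$, we get
\[
i[H_f,\arctan b]=\sigma^{-1}R^\dagger GR+O(M/\sigma^2),
\]
where the error is measured in operator norm and $M/\sigma^2\le1$.

By Eq.~(\ref{chi}), the commutators of $H_f$ with the two factors $\chi$ in $X$ contribute $O(1)$. Exchanging $\chi$ with $R$ or $R^\dagger$ costs a further $O(\|G\|/\sigma^2)=O(1)$. With Eq.~(\ref{mourre}) we arrive at
\begin{equation}\label{virial}
i[H_f,X]=\sigma^{-1}R^\dagger\chi G\chi R+O(1)\ge\frac{c_1M}{\sigma}R^\dagger\chi^2R-C .
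\end{equation}

Let $\phi=P_I\phi$ be a unit vector and $E$ the midpoint of $I$. Then
\[
|\langle\phi|[H_f,X]|\phi\rangle|\le2\|X\|\,\|(H_f-E)\phi\|\le\pi w/2 .
\]
Hence Eq.~(\ref{virial}) gives $\|\chi R\phi\|^2\le C(1+w)\sigma/M$.

Finally, let $\psi=Q_\cE\psi$ be a unit vector. Then $\chi\psi=\psi$, and $\|(b-i)\psi\|\le C$ by Eq.~(\ref{Bsmall}). Therefore
\[
|\langle\psi|\phi\rangle|=\big|\big\langle(b-i)\psi\big|R\chi\phi\big\rangle\big|\le C\|\chi R\phi\|+C/\sigma .
\]
Since $\sigma^{-2}\le\sigma/M=\sqrt{\mu/M}$, this proves Eq.~(\ref{main}).

Two comments are in order. First, nothing has been assumed about the spectrum of $H_f$ or the phase of $H_i$. For a quench from the ground state, every eigenspace of $H_f$ has population at most $C/\sqrt M$. The inverse effective dimension, which equals the time-averaged Loschmidt echo, therefore obeys
\begin{equation}
\frac1{d_{\rm eff}}=\sum_E\|P_{\{E\}}\psi_0\|^4\le\frac C{\sqrt M}.
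\end{equation}

Second, the power of $M$ in Eq.~(\ref{main}) cannot be improved. Let $\mathcal M_j=\sum_{k>0}h_k^j|\langle\psi_k|V|\psi_0\rangle|^2$, where $h\psi_k=h_k\psi_k$. The variance of $H_f$ in $\psi_0$ is $\delta^2\mathcal M_0$, and $\mathcal M_0^2\le\mathcal M_1\mathcal M_{-1}$. Using $\langle\psi_k|K|\psi_0\rangle=-U_i\langle\psi_k|V|\psi_0\rangle$ and second-order perturbation theory, we have
\[
\mathcal M_1=\frac{\langle\psi_0|[K,[V,K]]|\psi_0\rangle}{2U_i},\qquad
\mathcal M_{-1}=-\frac12\frac{d}{dU_i}\langle\psi_0|V|\psi_0\rangle .
\]
The double commutator is a sum of local quartic terms, so $\mathcal M_1\le CM$ for $1\le U_i\le2$. The integral of $\mathcal M_{-1}$ over this range is also at most $CM$. For each $M$, then, $\mathcal M_0\le CM$ for at least half of the values $U_i\in[1,2]$. For these values, Chebyshev's inequality shows that some unit window carries weight at least $c/\sqrt M$.

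\subsection{Time evolution}

Let $\rho$ be any initial state, $A$ a Hermitian operator, $a(t)=\tr[\rho(t)A]$, and $\Delta^2a=\overline{(a-\bar a)^2}$. Choose an $H_f$-invariant subspace containing the support of $\rho$, with an orthonormal eigenbasis $|m\rangle$ and energies $E_m$. In the clean model this can be a quasi-momentum sector. Let $D$ be the largest number of ordered pairs $(m,n)$ sharing one nonzero value of $E_m-E_n$. The assumption made in Ref.~\cite{zsl} gives $D=1$.

We claim that, \textit{for every initial state,}
\begin{equation}\label{fluct}
\Delta^2a\le CD\|A\|^2\,\tr\rho^2\,\sqrt{\frac{1+\cE_\rho}{M}},\qquad
\cE_\rho=\frac{\tr(h\rho^2)}{\tr\rho^2}.
\end{equation}
Up to a constant, this is the bound of Ref.~\cite{zsl} multiplied by the square root, which is small precisely at low energy.

As in Ref.~\cite{short}, we group the terms of $a(t)$ by frequency and apply the Cauchy-Schwarz inequality in each group:
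\begin{equation}\label{start}
\Delta^2a\le D\sum_{m,n}|\rho_{nm}|^2|A_{mn}|^2 .
\end{equation}
For $\mu\ge1$, Eq.~(\ref{main}) with $w=0$ gives
\[
\langle n|(1+h/\mu)^{-1}|n\rangle=\int_0^\infty\frac{ds}{(1+s)^2}\,\big\|Q_{s\mu}|n\rangle\big\|^2
\le C\sqrt{\frac\mu M}\int_0^\infty\frac{ds}{(1+s)^{3/2}} .
\]
Another use of the Cauchy-Schwarz inequality then yields, for every $n$,
\[
|\rho_{nm}|^2\le C\sqrt{\mu/M}\;\langle m|\rho(1+h/\mu)\rho|m\rangle .
\]
Summing over $n$ in Eq.~(\ref{start}), we get
\begin{equation}\label{general}
\Delta^2a\le CD\sqrt{\frac\mu M}\sum_m\langle m|\rho(1+h/\mu)\rho|m\rangle\,\langle m|A^2|m\rangle .
\end{equation}
The choice $\mu=1+\cE_\rho$ proves Eq.~(\ref{fluct}).

Consider now the canonical state of $H_i$ at temperature $T$, on the whole space or on a symmetry sector containing $\psi_0$. Its populations obey $p_k\le e^{-h_k/T}$, so $\tr(h\rho^2)\le\max_kh_kp_k\le T$. Equation~(\ref{fluct}) becomes
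\begin{equation}\label{thermal}
\Delta^2a\le CD\|A\|^2\sqrt{\frac{(1+T)\tr\rho^2}{M}},\qquad 0\le T<\infty .
\end{equation}
The constant is independent of $T$. Bounded observables thus equilibrate whenever $D=o(\sqrt M)$, uniformly on every range $0\le T\le T_0$. At fixed $T>0$, the bound is exponentially small under the assumption on the free energy made in Ref.~\cite{zsl}. The factor $M^{-1/2}$ needs no such assumption.

At $T=0$ we may take the subspace spanned by the projections of $\psi_0$ on the eigenspaces of $H_f$, so that degenerate levels do not contribute to $D$. Equation~(\ref{general}) with $\mu=1$ then reads
\begin{equation}\label{zero}
\Delta^2a\le\frac{CD}{\sqrt M}\,\tr(\bar\rho A^2).
\end{equation}
The populations $n_k=a_k^\dagger a_k$ of the Bloch states satisfy $\sum_kn_k^2\le N^2$. Hence the normalized momentum distribution, including the condensate fraction, equilibrates:
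\begin{equation}
\sum_k\Delta^2\big(\langle n_k\rangle/N\big)\le\frac{CD}{\sqrt M}.
\end{equation}
For $\epsilon=0$ and $U_f\ne0$, energy conservation and translation invariance give $\tr(\bar\rho n_x^2)\le C$. Every correlator $a_x^\dagger a_y+a_y^\dagger a_x$ then also has variance at most $CD/\sqrt M$.

\subsection{Energy gaps}\label{gaps}

It remains to control $D$. Let the potential be supported on two adjacent layers, $\Sigma=\{x:x_1=1,2\}$. On a ring these are just two sites. We claim the following. \textit{For every $L\ge3$ and $N\ge1$ there is a nonzero polynomial $\mathcal P(U,\epsilon)$ with rational coefficients such that, whenever $\mathcal P\ne0$, the levels and the gaps of $H(U)$ are non-degenerate on the whole $N$-atom space.}

Following Ref.~\cite{huang}, let $\mathcal P$ be the product of $E_j+E_k-E_l-E_m$ over all indices with $\{j,k\}\ne\{l,m\}$ as multisets. It is symmetric in the eigenvalues, and the matrix of $H(U)$ in the unnormalized occupation basis has entries in $\mathbb Z[U,\epsilon]$. So $\mathcal P$ is a rational polynomial. The task is to show that it is not identically zero. We do this by first-order perturbation theory in $U$, using the Galois group of the one-atom problem.

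\textit{Step 1: irreducibility.} Pick adjacent sites $u,v\in\Sigma$. For $d=1$ let $u=1$ and $v=2$, and for $d\ge2$ let both lie in the first layer. Let $\Lambda'$ be $\Lambda$ or $\Lambda\setminus\{u\}$, or, for $d\ge2$ only, $\Lambda\setminus\{u,v\}$. Each of these graphs is connected. Let $\mathsf k$ be the one-atom matrix of $K$ restricted to $\Lambda'$, and $F_{\Lambda'}=\det(\omega-\mathsf k)$. We show that $F_{\Lambda'}$ is irreducible over $\mathbb Q(\epsilon)$.

Otherwise, by Gauss's lemma, it is a product of two polynomials that are monic and nonconstant in $\omega$. Each $\epsilon_x$ occurs in only one of them, because $F_{\Lambda'}$ is linear in $\epsilon_x$. If $\epsilon_x$ and $\epsilon_y$ occurred in different factors, then
\[
0=\partial_{\epsilon_x}\partial_{\epsilon_y}\ln F_{\Lambda'}=-\big[(\omega-\mathsf k)^{-1}_{xy}\big]^2 .
\]
This is impossible, since the leading coefficient of $(\omega-\mathsf k)^{-1}_{xy}$ at large $\omega$ is, up to sign, the number of shortest paths from $x$ to $y$.

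So one factor is independent of $\epsilon$. Any root of it is an eigenvalue of $\mathsf k$ for all complex $\epsilon$, and it is real, as one sees from $\epsilon=0$. Set $\epsilon_x=i$ on $\Sigma$. Taking the imaginary part of the expectation value of $\mathsf k$ shows that the eigenvector vanishes on $\Sigma\cap\Lambda'$. The eigenvalue equations on layers $2,\dots,L-1$ then force it to vanish on layers $3,\dots,L$. This is a contradiction.

\textit{Step 2: the Galois group.} Let $\omega_1,\dots,\omega_M$ be the roots of $F_\Lambda$. By Step 1 its Galois group is transitive. Write $F_\Lambda=-\epsilon_uF_{\Lambda\setminus\{u\}}+F_0$, with $F_0$ independent of $\epsilon_u$, and work over the formal Laurent series in $1/\epsilon_u$. By Hensel's lemma, $F_\Lambda$ splits there into a linear factor and a monic factor that reduces to $F_{\Lambda\setminus\{u\}}$ at $1/\epsilon_u=0$. The latter factor is irreducible, because its reduction is. Hence some subgroup fixes one root and is transitive on the others, and the group is doubly transitive.

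Suppose that $\sum_\alpha z_\alpha\omega_\alpha=0$ with rational $z_\alpha$ and $\sum_\alpha z_\alpha=0$. Averaging over the stabilizer of $\alpha$ gives $z_\alpha(M\omega_\alpha-\tr\mathsf k)=0$. Since $\omega_\alpha\notin\mathbb Q(\epsilon)$, all $z_\alpha$ vanish.

\textit{Step 3: the interaction integrals.} Let $\pi_\alpha$ be the eigenprojector of $\mathsf k$ for $\omega_\alpha$, and put
\[
I_{\alpha\beta}=\sum_x\pi_\alpha(x,x)\pi_\beta(x,x),\qquad\text{so that}\qquad\sum_\beta I_{\alpha\beta}=1 .
\]
Since $\pi_\alpha=\operatorname{adj}(\omega_\alpha-\mathsf k)/\partial_\omega F_\Lambda(\omega_\alpha)$, these numbers lie in the splitting field and are permuted along with the roots. We show that a relation
\begin{equation}\label{relation}
z_0+\sum_{\alpha<\beta}z_{\alpha\beta}I_{\alpha\beta}=0
\end{equation}
with rational coefficients must be trivial.

Take $\epsilon_u=\kappa+s$ and $\epsilon_v=\kappa-s$, with $\kappa$ large and $|s|<1$. Keep any other potentials near a point where $\Lambda\setminus\{u,v\}$ has simple spectrum. Such a point exists by Step 1 for $d\ge2$, and for $d=1$ this graph is an open chain. On this connected open set the ordered eigenvalues are simple and analytic, and they generate a splitting field of $F_\Lambda$. By double transitivity, we may realize Eq.~(\ref{relation}) there with any prescribed pair $\alpha,\beta$ as the two highest levels.

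As $\kappa\to\infty$, these two levels localize on the bond $uv$, where they diagonalize $\left(\begin{smallmatrix}s&-1\\-1&-s\end{smallmatrix}\right)$. Thus $I_{\alpha\beta}\to1/[2(1+s^2)]$. The other projectors tend to those of $\Lambda\setminus\{u,v\}$, so every other term of Eq.~(\ref{relation}) has a limit independent of $s$. Hence $z_{\alpha\beta}=0$ for every pair, and then $z_0=0$.

\textit{Step 4: switching on $U$.} Fix a real $\epsilon$ with algebraically independent components. By Step 2 the many-body levels at $U=0$ are simple. Near $U=0$ they are analytic and are labeled by the mode occupations $\bm n$:
\[
E_{\bm n}=\sum_\alpha\omega_\alpha n_\alpha+\frac U2\Big[\sum_\alpha I_{\alpha\alpha}n_\alpha(n_\alpha-1)+4\sum_{\alpha<\beta}I_{\alpha\beta}n_\alpha n_\beta\Big]+O(U^2).
\]
If $\mathcal P\equiv0$, then one of its factors, say $E_{\bm n^1}+E_{\bm n^2}-E_{\bm n^3}-E_{\bm n^4}$, vanishes identically in $U$. For a function $g$ write
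\[
\Theta[g]=g(\bm n^1)+g(\bm n^2)-g(\bm n^3)-g(\bm n^4).
\]
At zeroth order, Step 2 gives $\Theta[n_\alpha]=0$ for all $\alpha$. At first order, we eliminate $I_{\alpha\alpha}$ by the sum rule and use Step 3. The result is
\[
\Theta\Big[\sum_\alpha n_\alpha^2\Big]=0,\qquad\Theta[4n_\alpha n_\beta-n_\alpha^2-n_\beta^2]=0\quad(\alpha\ne\beta).
\]
Summing the second relation over $\beta\ne\alpha$, with $\sum_\beta n_\beta=N$, gives $(M+2)\Theta[n_\alpha^2]=0$. Hence $\Theta[n_\alpha n_\beta]=0$ for all $\alpha$ and $\beta$.

Put $\bm p=\bm n^3-\bm n^1$ and $\bm q=\bm n^4-\bm n^1$. Then $\bm n^2=\bm n^1+\bm p+\bm q$ and $\Theta[n_\alpha n_\beta]=p_\alpha q_\beta+q_\alpha p_\beta$. This vanishes for all $\alpha,\beta$ only if $\bm p=0$ or $\bm q=0$. In either case $\{\bm n^1,\bm n^2\}=\{\bm n^3,\bm n^4\}$, which is excluded. This proves the claim.

There are only countably many pairs $(L,N)$. So for almost every $(U_f,\epsilon)$ with $\epsilon$ supported on $\Sigma$, we have $D=1$ for all sizes at once. Equations~(\ref{fluct}), (\ref{thermal}), and (\ref{zero}) then hold with no spectral assumption, for every positive $U_i\ne U_f$. Algebraically independent parameters always work. On a ring, by the Lindemann-Weierstrass theorem, an explicit choice is
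\[
U_f=e,\qquad\epsilon_1=\xi e^{\sqrt2},\qquad\epsilon_2=\xi e^{\sqrt3},
\]
with $\xi\ne0$ rational and as small as one likes.

\section{A second quench}\label{sec4}

Suppose that at time $t_1$ the Hamiltonian is changed again, from $H_f$ to $H_{f_2}$. It was observed numerically in Ref.~\cite{zsl} that, for $U_f\ne0$, the system responds almost as if it had been in the state $\bar\rho$. Our bounds establish this in mean square over $t_1$, down to zero temperature.

A measurement of $A$ at a time $s$ after the second quench yields $\tr[\rho(t_1)A_s]$, where $A_s=e^{iH_{f_2}s}Ae^{-iH_{f_2}s}$. Since $\|A_s\|=\|A\|$, Eq.~(\ref{thermal}) gives
\begin{equation}
\lim_{\tau\to\infty}\frac1\tau\int_0^\tau dt_1\,\big(\tr[\rho(t_1)A_s]-\tr[\bar\rho A_s]\big)^2
\le CD\|A\|^2\sqrt{\frac{(1+T)\tr\rho^2}{M}} .
\end{equation}
The bound is uniform in $s$ and $H_{f_2}$. It also holds with $A_s$ replaced by its long-time average, whose norm is at most $\|A\|$. Here $D$ refers to the intermediate Hamiltonian, so $D=1$ in the setting of Sec.~\ref{gaps}. For $U_f=0$ the gaps are highly degenerate, which is consistent with the recurrences found in Ref.~\cite{zsl}.

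\section{Conclusions and discussions}\label{sec5}

We have shown that the low-energy states of the repulsive Bose-Hubbard model are spread over many eigenstates after any interaction quench. The overlap bound (\ref{main}) is unconditional and has the optimal power of the system size. It applies equally to Mott, superfluid, critical, and disordered ground states.

Under the spectral assumption of Ref.~\cite{zsl}, the bound gives equilibration at zero temperature, the case left open there. For a ring with an arbitrarily weak generic potential on two sites, we have proven that assumption as well. In higher dimensions two layers suffice.

Three limitations remain. First, the gap condition is still unproven for the perfectly clean lattice. Second, the zero-temperature fluctuation bound is a power law. The optimality of Eq.~(\ref{main}) concerns energy windows and does not exclude exponentially small fluctuations, but proving those would require control of individual levels inside a window. Third, at zero temperature we control the fractions $\langle n_k\rangle/N$. Equation~(\ref{zero}) controls an unnormalized population only if $\tr(\bar\rho n_k^2)=o(\sqrt M)$, which we have not proven.

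\end{document}
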